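\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\def\e{\epsilon}
\def\Q{\mathbb{Q}}
\def\Zh{\mathbb{Z}[\tfrac12]}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\E{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\eq#1{Eq.(\ref{#1})}

\begin{document}
\title{The three-loop master integrals of the electron $g$-$2$
are alternating Euler sums to all orders in $\e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all the Laurent coefficients in $\e=(4-D)/2$ of the 17 master
integrals of the three-loop electron $g$-$2$ are rational linear combinations
of alternating Euler sums, and that the coefficient of $\e^k$ has weight at
most $k+5$. The same holds for every three-loop on-shell propagator integral of
QED or QCD with a single non-zero mass, with arbitrary numerators and integer
exponents. For the full set of master integrals, expressions in Euler sums were
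known only up to weight seven, the highest terms coming from numerical fits.
Our result gives an explicit finite list of constants which suffices at each
order; it does not compute their rational coefficients.
\end{abstract}

\noindent PACS number(s): 12.20.Ds, 11.15.Bt, 02.10.De.
\bigskip

Few quantities in field theory are known as well as the anomalous magnetic
moment of the electron. Up to three loops its QED coefficients are known
exactly \cite{LR}, and they consist of alternating Euler sums. The four-loop
coefficient has been computed to 1100 digits \cite{Lap17}. Its analytical fit
also requires polylogarithms at fourth and sixth roots of unity and
non-polylogarithmic constants, whose structure is still being studied
\cite{Schnetz,FMNT}.

Integration by parts reduces the three-loop contribution to 17 master integrals
$I_j$, with $1\le j\le18$, $j\ne11$ \cite{LR,LR97}. At higher loops these
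integrals reappear multiplied by poles in $\e=(4-D)/2$, so that every further
loop calls for further terms of their expansions. For this purpose Laporta
\cite{Lap01} computed them to 30 digits through $\e^6$.

Analytical terms, typically up to weight five, are given in
Refs.\cite{LR,LR97,MvR}. Four of the $I_j$ are products of $\Gamma$ functions,
and Broadhurst \cite{Broad} reduced $I_{13}$ and $I_{15}$ to hypergeometric
series and Euler sums. The deepest analytical result for the whole set is, to
our knowledge, that of Lee and Smirnov \cite{LS}. They solved dimensional
recurrence relations, summed the resulting series to several hundred digits,
and fitted the coefficients up to weight seven to a basis of 54 constants.

A fit has to assume its basis, and it says nothing about the next order. The
assumption is not a trivial one. Off shell, the three-loop self-energy contains
elliptic functions \cite{DGNTW}; on shell, other distributions of the masses
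produce sixth roots of unity already at two loops \cite{FKK}. Theorems which
identify the constants at all orders are available for massless propagators
\cite{BW03,Brown,Panzer13}, while the general result of Ref.\cite{BoW} says
only that Laurent coefficients are periods.

In this paper we settle the question for the $I_j$ at all orders. Let $\E_w$ be
the $\Q$-vector space spanned by 1 and by the convergent sums
\begin{equation}
\sum_{0<n_1<\dots<n_r}\frac{s_1^{n_1}\cdots s_r^{n_r}}{n_1^{a_1}\cdots n_r^{a_r}}\ ,
\qquad s_i=\pm1\ ,\quad a_i\ge1\ ,
\end{equation}
of weight $a_1+\dots+a_r\le w$; put $\E_w=0$ for $w<0$. One has
$\E_v\E_w\subset\E_{v+w}$. With the normalization
$C=(\pi^\e\Gamma(1+\e))^3$ of Ref.\cite{Lap01}, our result is
\begin{equation}\label{main}
I_jC^{-1}=\sum_k c_{j,k}\,\e^k\ ,\qquad c_{j,k}\in\E_{k+5}
\quad\text{for all $j$ and all $k$.}
\end{equation}
By the known spanning set of the Euler sums \cite{Deligne,Glanois}, this means
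that $c_{j,k}$ is a rational linear combination of the numbers
\begin{equation}\label{basis}
\pi^{2s}\sum_{0<n_1<\dots<n_r}\frac{(-1)^{n_r}}{n_1^{a_1}\cdots n_r^{a_r}}\ ,
\qquad r,s\ge0\ ,\quad a_i\text{ odd}\ ,\quad 2s+\sum_i a_i\le k+5\ .
\end{equation}
There are $F_{k+8}-1$ of them, where $F_1=F_2=1,F_3,\dots$ are the Fibonacci
numbers. For $k=2$ this gives 54, the size of the basis of Ref.\cite{LS}, and
376 constants suffice for the whole table of Ref.\cite{Lap01}. The bound is
attained by $c_{1,0}=5\zeta(5)-\frac12\pi^2\zeta(3)$ \cite{LR}. Thus the number
5 cannot be lowered, if Euler sums of different weights are linearly
independent, as is conjectured.

\eq{main} is a special case of a more general statement. Let $\gamma$ be a
connected three-loop graph without bridges, with lines $e=1,\dots,n$ of masses
$m_e\in\{0,1\}$. A momentum $p$, with $p^2=-1$, enters at one vertex and leaves
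at another one, or at the same one. Joining these two vertices by an additional
line $e=0$, with $m_0=1$, gives a four-loop graph $\hat\gamma$. We assume that
$\hat\gamma$ is \emph{even}: an even number of massive line ends meet at each
vertex. In QED, and in QCD with one non-zero mass, this is the continuity of
the fermion lines. In Euclidean metric we set
\begin{equation}\label{defI}
I=\frac1{\Gamma(1+\e)^3}\int\prod_{i=1}^3\frac{d^Dk_i}{\pi^{D/2}}\;
\frac{P}{\prod_{e=1}^n(l_e^2+m_e^2)^{\nu_e}}\ ,
\end{equation}
where $l_e$ is the momentum of the line $e$, the $\nu_e$ are positive integers,
and $P$ is a polynomial in the scalar products with rational coefficients.

\medskip\noindent
{\bf Theorem.} \emph{If $\hat\gamma$ is even, the coefficient of $\e^k$ in $I$
belongs to $\E_{k+5}$ for every $k$.}
\medskip

For the triple-cross graph, which defines $I_1$, $\hat\gamma$ is the complete
bipartite graph $K_{3,3}$ with a massive hexagon. The other $I_j$ are obtained
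by contracting lines \cite{LR}, which preserves evenness. After the Wick
rotation each $I_jC^{-1}$ has the form (\ref{defI}), so \eq{main} follows. The
normalized one-loop tadpole is $-1/(\e(1-\e))$. Hence the 17 factorizable
four-loop integrals which motivated Ref.\cite{Lap01} have their coefficient of
$\e^k$ in $\E_{k+6}$.

\bigskip
We now give the proof, which does not use the reduction to master integrals.
It has three steps. First we rewrite $I$ as a convergent parametric integral.
Then we show that the variety on which the integrand is defined is built from
elementary pieces, with no prime other than 2 playing a role. Finally we apply
Deligne's theorem on the periods of such varieties. The study of Feynman
integrals through their motives goes back to Refs.\cite{BB,BEK}.

\bigskip
\emph{In the first step we remove the divergences.} By Tarasov's method
\cite{Tarasov}, $I$ is a $\Q[\e]$-linear combination of integrals with $P=1$
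and raised exponents, in dimensions $2d-2\e$ with integer $d\ge2$. In the
representation of Lee and Pomeransky \cite{LP} each of these equals
\begin{equation}\label{LP}
\frac{\Gamma(d-\e)\;J}{\Gamma(1+\e)^3\,\Gamma(4d-4\e-\sum\nu_e)\prod\Gamma(\nu_e)}\ ,
\qquad J=\int_{x_e>0}\omega\,G^\e\ ,
\end{equation}
\begin{equation}\label{defG}
\omega=\frac{x^\nu}{G^d}\prod_{e=1}^n\frac{dx_e}{x_e}\ ,\qquad
G=U\Bigl(1+\sum_{e=1}^n m_ex_e\Bigr)-V\ .
\end{equation}
Here $U=\sum_Kx^K$, where $x^K=\prod_{e\in K}x_e$ and $K$ runs over the cotrees
(complements of spanning trees) of $\gamma$. The polynomial $V$ is the same sum
over the complements of the spanning two-forests which separate the two
external vertices. The factor multiplying $J$ is a rational function regular at
$\e=0$ times
\begin{equation*}
\frac{\Gamma(1-\e)}{\Gamma(1+\e)^3\Gamma(1-4\e)}
=\exp\sum_{j\ge2}\bigl(1-3(-1)^j-4^j\bigr)\frac{\zeta(j)}j\,\e^j\ ,
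\end{equation*}
so it suffices to prove the theorem for $J$.

The polynomial $G$ contains, with coefficient 1, the monomials $x^K$ and the
monomials $x_ex^K$ with $e\in K$ massive. Its other monomials are $x^{K'}$,
with $K'$ the complement of a two-forest. Let $\mu$ massive lines join the two
trees. By evenness, $\mu$ is odd if the forest separates the external vertices,
and then the coefficient is $\mu-1$; otherwise $\mu$ is even and the
coefficient is $\mu$. So $G$ has non-negative coefficients. Moreover, if
$x^{K'}$ occurs, two massive lines $e,f$ join the trees, and $x^{K'}$ is the
geometric mean of $x_ex^{K'\setminus f}$ and $x_fx^{K'\setminus e}$.

For $\rho\in\mathbb{R}^n$ let $g(\rho)$ be the minimum of $\rho\cdot a$ over
the monomials $x^a$ of $G$. We have just shown that
\begin{equation}\label{trop}
g(\rho)=\min\Bigl\{u(\rho)\,,\ \min_{m_e=1}\bigl(\rho_e+u_e(\rho)\bigr)\Bigr\}\ ,
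\end{equation}
where $u$ is the minimum of $\sum_{f\in K}\rho_f$ over all cotrees, and
$u_e\ge u$ is the minimum over those containing $e$. Put
$\rho^+_e=\max(\rho_e,0)$ and $\rho^-_e=\min(\rho_e,0)$. We claim that
\begin{equation}\label{add}
g(\rho)=g(\rho^+)+g(\rho^-)\ ,\qquad g(\rho^+)=u(\rho^+)\ .
\end{equation}
The second equality is clear. For the first, recall that minimal cotrees are
found by the greedy algorithm, which uses only an ordering of the components of
$\rho$. One ordering serves for $\rho$, $\rho^+$ and $\rho^-$, so $u$ and $u_e$
are additive on $\rho=\rho^++\rho^-$. The terms of \eq{trop} with $\rho_e\ge0$
may be omitted, both in $g(\rho)$ and in $g(\rho^-)$. If $\rho_e<0$, the greedy
algorithm for $\rho^+$ may start with $e$, so $u_e(\rho^+)=u(\rho^+)$. Hence
every remaining term of $g(\rho)$ exceeds the corresponding term of $g(\rho^-)$
by $u(\rho^+)$, which proves \eq{add}.

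For $\rho\ge0$ we have $g(\rho)\ge0$, with equality exactly when the support of
$\rho$ is a forest. For $\rho\le0$, $\rho\ne0$, we have $g(\rho)\le u(\rho)<0$,
because every line lies in some cotree.

Now cut the normal fan of the Newton polytope of $G$ by the coordinate
orthants. By \eq{add}, a monomial which is minimal for $\rho$ is minimal for
$\rho^+$ and $\rho^-$ too. So each cone is the direct sum of a non-negative and
a non-positive cone with disjoint supports. Subdivide the non-negative cones,
and separately the non-positive ones, into unimodular cones, leaving untouched
those which are already unimodular (Ref.\cite{CLS}, Sect.~11.1). Taking direct
sums gives a smooth complete fan, on whose cones $g$ is linear, and all of
whose rays have a definite sign. The cones generated by rays with $g=0$ are
therefore exactly the coordinate cones of the forests.

Let $Y$ be the toric variety of this fan with the closure of $\{G=0\}$ removed,
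and let $\partial Y$ be its toric boundary. Let $Y_\infty$ be the union of the
components of $\partial Y$ whose rays have $g(\rho)\ne0$. Since $G$ vanishes
when all the $x_e$ of a circuit do, we obtain
\begin{equation}\label{defX}
Y\setminus Y_\infty=X\ ,\qquad X=\A^n\setminus\{G=0\}\ ,\qquad
\partial Y\cap X=B=\{x_1\cdots x_n=0\}\ .
\end{equation}
In other words, $\e$ regulates every boundary component except the coordinate
hyperplanes. In the chart of a maximal cone with primitive rays $\rho_i$, one
has $G=\tilde G\prod y_i^{g(\rho_i)}$, where the polynomial $\tilde G$ has
non-negative coefficients and $\tilde G(0)>0$. Hence the closure $\sigma$ of
the domain of integration is a compact subset of $Y$.

If the Newton polytope has dimension less than $n$, the integral is scaleless
and vanishes. Otherwise $J$ converges in an open set of complex $(\nu,\e)$ and
is defined by analytic continuation, which we carry out by the partial
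integrations of Refs.\cite{NP,Panzer14}. The form $\omega$ is regular on $Y$ if
$o_\rho=\rho\cdot\nu-d\,g(\rho)\ge1$ for all primitive rays $\rho$. This is
automatic if $g(\rho)=0$. For the other rays, with
$\theta=\sum\rho_ex_e\,\partial/\partial x_e$, we use
\begin{equation}\label{ibp}
\theta\bigl(x^\nu G^{\e-d}\bigr)=\bigl(o_\rho+\e g(\rho)\bigr)x^\nu G^{\e-d}
+(\e-d)\,x^\nu\bigl(\theta G-g(\rho)G\bigr)G^{\e-d-1}\ .
\end{equation}
The first coefficient on the right is a non-zero polynomial in $\e$. Each
monomial of the last term has a larger $o_\rho$, and no smaller $o_{\rho'}$ for
any other ray. After finitely many steps we find a non-zero $\lambda\in\Q[\e]$
and a form $\omega'$, polynomial in $\e$ and regular on $Y$, such that
\begin{equation}\label{reg}
\lambda J=\int_\sigma\omega'G^\e=\sum_{k\ge0}b_k\e^k\ ,\qquad
\lambda\,\omega-\omega'=\nabla\eta\ ,\qquad
\nabla={\rm d}+\e\,\frac{{\rm d}G}G\ .
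\end{equation}
The first identity is derived where $J$ converges, and is then continued to
integer $\nu$ and small $\e$, where its right side converges. The form $\eta$
is regular on $X$. It restricts to zero on each component of $B$, because the
vector fields $\theta$ are tangent to them. All these forms have rational
coefficients.

\bigskip
\emph{In the second step we determine the geometry of $X$.} We work over $\Zh$
and give all subschemes their reduced structure. We call a scheme \emph{Tate}
if its rational motive with compact support lies in the thick triangulated
subcategory generated by the Tate objects $\Q(j)$ over $\Zh$. We need three
standard rules \cite{CD}.
\begin{enumerate}
\item[(a)] If $Z$ is closed in $Z'$ and two of $Z$, $Z'$, $Z'\setminus Z$ are
Tate, so is the third. In particular, if finitely many closed subsets and all
their intersections are Tate, so are their union and the pieces into which they
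cut it.
\item[(b)] An affine bundle over $Z$ (a torsor under a vector bundle), the
projectivization of a non-zero vector bundle on $Z$, and $Z\times\Gm$ are each
Tate if and only if $Z$ is. Here $\Gm=\A^1\setminus\{0\}$.
\item[(c)] If a finite \'etale cover of $Z$ is Tate, so is $Z$.
\end{enumerate}
As an example, divide a power of $\PP^1$ into strata according to which of the
equations $s_i=\pm s_j$ and $s_i=0,\infty,\pm1$ hold. We call these the
\emph{sign strata}. Each non-empty one is isomorphic to a set
$\{s\in\A^r: s_i\ne0,\pm1,\ s_i\ne\pm s_j\text{ for }i\ne j\}$. Since 2 is
invertible, this set is obtained from the one with $r-1$ variables by
multiplying by $\A^1$ and removing $2r+1$ disjoint sections. So sign strata are
Tate.

Orient the lines of $\hat\gamma$. A flow $\phi$ on $\hat\gamma$, that is, a
conserved assignment of one-dimensional momenta, depends on four parameters.
Write $\phi_e=q_e\cdot\phi$ for its value on the line $e$, and put
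\begin{equation}
N(x)=\sum_{e=0}^nx_e\,q_eq_e^T\ ,\qquad H(x)=\sum_{e=0}^nm_ex_e\ .
\end{equation}
By the matrix-tree theorem, $\det N=x_0U+V$. So $G=-\det N$ on the hyperplane
$H=-1$, and after $x\to-x$ we have
\begin{equation}\label{Xdet}
X\simeq\{x:\ H(x)=1,\ \det N(x)\ne0\}\ .
\end{equation}
The line 0 no longer plays a special role. We shall prove the following.

\medskip\noindent
{\bf Proposition.} \emph{For every connected even four-loop graph with at least
one massive line, the scheme (\ref{Xdet}) is Tate, and its cohomology has Hodge
weights at most 10.}
\medskip

A bridge has $q_e=0$ and $m_e=0$. Two lines in series have $q_e=\pm q_f$ and
$m_e=m_f$. Contracting a bridge, or one of two lines in series, therefore only
removes a factor $\A^1$ from $X$, and we may assume that there are no such
lines. By Kuratowski's theorem the graph is then $K_{3,3}$, or it is planar and
its dual is a simple graph on five vertices. In both cases the number of lines
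is $n+1\le9$, and we shall see that $x\mapsto N(x)$ identifies the space of the
$x$ with a space $W$ of symmetric matrices.

By evenness the massive lines split into circuits with no line in common. So
there is an integer flow $\chi$ with $\chi_e^2=m_e$, and $H=\chi^TN\chi$. Let
\begin{equation*}
Z_r=\{x:\ H=1,\ \operatorname{rank}N\le r\}\ ,\qquad
\Lambda=\{(x,[\phi]):\ H=1,\ [\phi]\in\PP^3,\ N\phi=0\}\ .
\end{equation*}
Rank strata and incidence varieties of this kind were used for massless graph
hypersurfaces in Refs.\cite{BB,BEK,Patterson}. Here $Z_0$ is empty,
$X=\A^n\setminus Z_3$, and $\Lambda$ is a $\PP^{3-r}$-bundle over
$Z_r\setminus Z_{r-1}$. By (a) and (b), $X$ is Tate if $Z_1$, $Z_2$ and
$\Lambda$ are.

We begin with $Z_1$ and $Z_2$. Consider
\begin{equation}\label{Zhat}
\hat Z=\bigl\{(\alpha,\beta):\ \alpha\cdot\chi=\beta\cdot\chi=1\ ,\quad
N=\tfrac12(\alpha\beta^T+\beta\alpha^T)\in W\bigr\}\ .
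\end{equation}
With $\alpha=a+b$ and $\beta=a-b$, the fibre over $N$ is given by $a=N\chi$,
$bb^T=aa^T-N$. The last matrix annihilates $\chi$ and has rank one less than
$N$. So $\hat Z$ is an \'etale double cover over $Z_2\setminus Z_1$, and its
diagonal $\alpha=\beta$ is $Z_1$. By (a) and (c) it suffices to show that
$\hat Z$ and its diagonal are Tate.

In the planar case, a flow is a function on the five faces modulo constants,
and $\alpha,\beta$ have five components with sum zero. The space $W$ consists
of the symmetric $5\times5$ matrices with zero row sums and with $N_{ij}=0$ for
the $9-n$ pairs of non-adjacent faces. By evenness we can colour the faces
black and white so that a line is massive exactly when it separates different
colours. We take $\chi=1$ on black faces and $\chi=0$ on white ones. In terms
of $v_i=(\alpha_i,\beta_i)$, \eq{Zhat} becomes
\begin{equation}\label{planar}
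\sum_{\rm black}v_i=(1,1)=-\sum_{\rm white}v_i\ ,\qquad
\alpha_i\beta_j+\beta_i\alpha_j=0\quad\text{for non-adjacent }i,j\ .
\end{equation}
Stratify according to which $v_i$ vanish, and then according to the sign
stratum of the slopes $s_i=\alpha_i/\beta_i$ of the others. The quadratic
equations read $s_i=-s_j$, so they only select strata. Over a stratum, let each
$v_i$ run over the line of slope $s_i$. The remaining equations are linear.
Their coefficient matrix and their augmented matrix have constant rank, because
the rank of a set of plane vectors depends only on which slopes coincide. The
solutions therefore form an affine bundle or the empty set, and the same is
true if some of the $v_i$ are set to zero. By (a) and (b), the part where none
of them vanishes is Tate. Hence $\hat Z$ is Tate, and so is its diagonal, which
consists of the pieces with all $s_i=1$.

For $K_{3,3}$, a flow is a $3\times3$ matrix with zero row and column sums, and
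is determined by its upper left $2\times2$ block. Thus $q_{ij}=r_i\otimes r_j$,
with $r_1=(1,0)$, $r_2=(0,1)$, $r_3=(-1,-1)$. The $r_ir_i^T$ are a basis of the
symmetric $2\times2$ matrices, so $W$ is the hyperplane $N_{11,22}=N_{12,21}$.
The massive lines form a square or a hexagon. Up to symmetry the block of
$\chi$ is ${\rm diag}(1,-h)$, with $h=0$ or $h=1$ respectively. Eliminating
$\alpha_{11}$ and $\beta_{11}$ from \eq{Zhat} leaves
\begin{equation}\label{K33}
(1+2h\alpha_{22})\beta_{22}-\alpha_{12}\beta_{21}-\alpha_{21}\beta_{12}
=-\alpha_{22}\ .
\end{equation}
This is an affine bundle of rank 2 over $\A^3$ if $h=0$, and over $\A^3$ minus
the point $\alpha_{22}=-\frac12$, $\alpha_{12}=\alpha_{21}=0$ if $h=1$. The
diagonal is $\alpha_{22}(1+h\alpha_{22})=\alpha_{12}\alpha_{21}$. It consists
of $\Gm\times\A^1$, where $\alpha_{12}\ne0$, and of $1+h$ disjoint lines. Both
are Tate.

We turn to $\Lambda$, which we project to $\PP^3$. Let $\Pi_S\subset\PP^3$ be
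the set where $\phi_e=0$ exactly for $e\in S$. It is Tate by (a), since the
flows vanishing on given lines are the flows of a subgraph. On $\Pi_S$ the map
$x\mapsto N\phi=\sum x_e\phi_eq_e$ has constant rank. The equations $N\phi=0$,
$H=1$ are inconsistent exactly when $H$ is a combination of the components of
$N\phi$, that is, when there is a second flow $\psi$ with
\begin{equation}\label{shell}
\phi_e\psi_e=m_e\qquad\text{for all }e\ .
\end{equation}
These are the mass-shell conditions of all the lines in two space-time
dimensions, written in light-cone coordinates. They define a closed subset
$\Pi'_S\subset\Pi_S$, and over $\Pi_S\setminus\Pi'_S$ the scheme $\Lambda$ is an
affine bundle of rank at least $n-4$. The solutions $(\phi,\psi)$ of \eq{shell}
which lie over $\Pi_S$ form an affine bundle over $\Gm\times\Pi'_S$. So we must
show that these sets of solutions are Tate.

On a massless line \eq{shell} says that $\phi_e=0$ or $\psi_e=0$. By (a) it is
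enough to treat the closed sets obtained by imposing, on each massless line,
one or both of these equations. A line on which both are imposed is deleted.
We are left with an even graph with at most four loops, possibly disconnected,
whose massless lines are of two kinds: some carry only $\phi$, the others only
$\psi$. We simplify it as follows.
\begin{enumerate}
\item Remove isolated vertices and self-loops. A self-loop contributes a factor
$\Gm$ or $\A^1$.
\item At a vertex without massive lines, the two kinds of lines obey separate
conservation laws. Split the vertex accordingly if both kinds occur, and
contract one of its lines, whose momentum is fixed by the others.
\item At a vertex with exactly two massive lines, and massless lines of at most
one kind, one of $\phi,\psi$ is conserved along the massive lines alone. By
\eq{shell} so is the other. Join the two massive lines into a single line which
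bypasses the vertex.
\end{enumerate}
These moves preserve evenness and do not increase the number of loops. Apart
from the factors mentioned, they preserve the set of solutions. Each of them
removes a line or an isolated vertex, so the process ends.

In the final graph there are no self-loops, and every vertex has either at
least four massive lines, or two massive lines and massless lines of both
kinds. All degrees are at least four, so a component with $v$ vertices has at
least $v+1$ loops. The graph is therefore empty, or it consists of two vertices
joined by four or five lines, or it is a triangle with doubled sides. The
massless momenta contribute only an affine space. Put $z_e=\phi_e=1/\psi_e$ on
the massive lines.

Take first the case of two vertices. With two massive lines the $z_e$ are free.
With four massive lines and a massless one, the only condition is $\sum z_e=0$
or $\sum1/z_e=0$; this set is Tate by (a). With four massive lines alone both
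conditions hold, and they are equivalent to
\begin{equation}\label{four}
z_1+z_2+z_3+z_4=0\ ,\qquad(z_1+z_2)(z_1+z_3)(z_2+z_3)=0\ .
\end{equation}
So the $z_e$ cancel in pairs, and the solutions are a union of sign strata.

In the triangle, the numbers of massive lines on the three sides are $(1,1,1)$,
$(2,2,0)$ or $(2,2,2)$. The first case cannot occur, because two of its three
massless lines would be of the same kind and move 3 would apply. In the second
case only \eq{four} remains. In the third, with $z_i,z_i'$ on the side $i$,
conservation says that $t=z_i+z_i'$ and $t/(z_iz_i')$ do not depend on $i$.
Then either $z_i'=-z_i$ for all $i$, or the three unordered pairs
$\{z_i,z_i'\}$ coincide. Again we find a union of sign strata. Thus $\Lambda$
is Tate, and so is $X$.

It remains to bound the weights, for which we work over $\mathbb{C}$. Recall
that $H^*_c$ of any variety has non-negative weights. If the variety is
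stratified by affine bundles of rank at least $r$, the weights are at least
$2r$. We apply this three times.
\begin{itemize}
\item The weights of $H^*_c(\Lambda)$ are at least $2(n-4)$.
\item For fixed $\alpha$, \eq{Zhat} imposes $9-n$ linear equations on
$\beta\in\A^3$. So the weights of $H^*_c(\hat Z)$, and of its part $H^*_c(Z_2)$
invariant under $\alpha\leftrightarrow\beta$, are at least $2(n-6)$.
\item The weights of $H^*_c(Z_1)$ are at least $2(n-7)$. This needs a proof
only for $n=8$. Then $Z_1$ is the diagonal of \eq{K33}, or a set
$\alpha_i\alpha_j=0$ in $\A^3$, and in both cases it is stratified by products
with $\A^1$.
\end{itemize}
The map $\Lambda\to Z_3$ is proper and its fibres are linear subspaces of
$\PP^3$. The rows of its Leray spectral sequence are thus $H^*_c(Z_3)$,
$H^*_c(Z_2)(-1)$ and $H^*_c(Z_1)(-2)$. The last two rows and the limit have
weights at least $2(n-5)$. Hence so has $H^*_c(Z_3)$, and therefore $H^*_c(X)$.
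By Poincar\'e duality the weights of $H^*(X)$ are at most $2n-2(n-5)=10$. This
proves the Proposition.

As a check, we compute the Euler characteristics ${\rm eu}$ for $K_{3,3}$.
There \eq{shell} forces $\phi$ to be proportional to $\chi$, so
${\rm eu}(\Lambda)=3$. From \eq{K33}, ${\rm eu}(\hat Z)=1-h$ and
${\rm eu}(Z_1)=1+h$, so ${\rm eu}(Z_2)=1$. Therefore
\begin{equation*}
{\rm eu}(X)=1-{\rm eu}(\Lambda)+{\rm eu}(Z_2)+{\rm eu}(Z_1)=h\ .
\end{equation*}
This number is expected to count the master integrals with all eight
denominators \cite{LP}. Indeed the list of Refs.\cite{LR,LR97} contains one for
the hexagon, namely $I_1$, and none for the square.

\bigskip
\emph{In the third step we identify the numbers $b_k$ of \eq{reg}.} The
cohomology groups of a bounded complex of smooth Tate schemes are mixed Tate
motives over $\Zh$ \cite{CD,DG,Scholbach}. We use the following consequence of
Deligne's theorem \cite{Deligne} that motivic Euler sums exhaust the real
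effective periods of these motives (see also Ref.\cite{Glanois}, Sects.~1 and
2).
\begin{quote}
(D) If a mixed Tate motive over $\Zh$ has non-negative weights, the pairing of
a rational Betti functional with a rational de Rham class of weight at most
$2w$ lies in $\E_w+2\pi i\,\E_{w-1}$.
\end{quote}
The integral (\ref{reg}) lives on $Y$, whereas the Proposition concerns $X$.
We must therefore show that $Y_\infty$ contributes no new numbers.

Fix an integer $T\ge1$, and put $\tau=2\pi i\e$ and $R=\Q[\tau]/(\tau^T)$. Let
$\LL$ be the local system of $R$-modules on $X$ generated by the branches of
$G^{-\e}$. It is the pull-back by $G$ of the usual logarithm sheaf \cite{BD}.
It is an admissible variation of mixed Hodge structure with graded pieces
$\Q(0),\dots,\Q(T-1)$, its connection is $\nabla$ modulo $\e^T$, and
multiplication by $\tau$ lowers its weights by 2. Let $\LL_!$ be its extension
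by zero from $X\setminus B$ to $Y$. Restriction to $X$ is a morphism of mixed
Hodge structures \cite{Saito},
\begin{equation}
f:\ M'=H^n(Y,\LL_!)\ \longrightarrow\ M=H^n(X,B;\LL)\ .
\end{equation}

The group $M$ is a mixed Tate motive over $\Zh$. To see this, let $X_S$ be the
subset of $X$ where $x_e=0$ for $e\in S$. It is empty if $S$ contains a
circuit. Otherwise it is the scheme (\ref{Xdet}) of the even four-loop graph
$\hat\gamma/S$, and the Proposition applies to it. Now $\LL$ is the $(T-1)$-th
symmetric power of the Kummer system, whose fibre is $H^1(\Gm,\{1,G\})(1)$, the
two points being counted separately. So, up to a twist, $M$ is a direct summand
of the cohomology of a bounded complex made of the smooth Tate schemes
$X_S\times\Gm^r$. The maps of the complex are the inclusions $x_e=0$, $t_i=1$
and $t_i=G$, where the $t_i$ are the coordinates of $\Gm^r$.

Moreover, $M$ is an iterated extension of subquotients of the groups
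$H^*(X_S)(j)$ with $j\ge0$, so its weights are at most 10. The forms $\omega$
and $\omega'$ define rational de Rham classes of $M$, and
$[\omega']=\lambda[\omega]$ by \eq{reg}. If $\lambda$ vanishes to order $\ell$
at $\e=0$, it follows that
\begin{equation}\label{wt}
[\omega']\ \text{has weight at most}\ 10-2\ell\ .
\end{equation}

The domain $\sigma$ is compact and has its boundary in $\partial Y$. Together
with the real branch of $\ln G$ it defines an $R$-linear functional
$\sum_k\sigma_k\tau^k:M'\to R$. The sheaf $\LL_!\otimes\mathbb{C}$ is resolved
by the complex $\Omega^*_Y(\log\partial Y)(-\partial Y)[\e]/(\e^T)$ with
differential $\nabla$, as one sees by filtering by powers of $\e$. The top term
of this complex consists of the regular $n$-forms, so $\omega'$ defines a class
in $M'\otimes\mathbb{C}$ which lifts $[\omega']$. The functional is computed by
integration against $G^\e$: the boundary terms in Stokes' formula, at distance
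$\delta$ from $\partial Y$, are $O(\delta|\ln\delta|^T)$. Thus
\begin{equation}\label{pair}
b_k=(2\pi i)^k\,\sigma_k(\omega')\ ,\qquad k<T\ .
\end{equation}
Since $\sigma_k$ factors through $H^n(Y,\LL_!/\tau^{k+1})$, whose weights are
at least $-2k$, it vanishes on the part of $M'$ of weight less than $-2k$.

Next, the kernel of $f$ is annihilated by $\tau^{n+1}$. Indeed, $\LL_!$
vanishes on $Y_\infty$, so this kernel is a quotient of a hypercohomology group
of $Y_\infty$ with coefficients in the derived direct image of $\LL_!|_X$. The
stalks of the latter are the groups $H^q(\Delta\cap X,\Delta\cap B;\LL)$,
$0\le q\le n$, where $\Delta$ is a small polydisc centred on $Y_\infty$. Let
$y=0$ be a component of $Y_\infty$ through the centre, with ray $\rho$.
Rotating $y$ through $2\pi$ is an isotopy of the pair which ends at the
identity, and it multiplies $\LL$ by $\exp(-g(\rho)\tau)$. So the stalks are
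annihilated by $\exp(-g(\rho)\tau)-1$. Since $g(\rho)\ne0$, this is $\tau$
times a unit of $R$. The hypercohomology spectral sequence has at most $n+1$
rows, and the assertion follows.

Given $k$, choose $T=k+n+2$. On the kernel of $f$ the functional then takes
values in $\tau^{k+1}R$, so $\sigma_k$ descends to the image of $f$. Morphisms
of mixed Hodge structures are strict. Hence $\sigma_k$ vanishes on the
intersection of this image with $M_{<-2k}$, the part of $M$ of weight less than
$-2k$, and it extends to a rational functional on $M/M_{<-2k}$.

By \eq{pair}, $b_k$ is then a period of the mixed Tate motive
$(M/M_{<-2k})(-k)$, whose weights are non-negative. By \eq{wt}, its de Rham
class has weight at most $2(k+5-\ell)$. Since $b_k$ is real, (D) gives
\begin{equation}
b_k\in\E_{k+5-\ell}\ .
\end{equation}
The coefficient of $\e^k$ in $J=\lambda^{-1}\sum_i b_i\e^i$ is a rational
linear combination of $b_0,\dots,b_{k+\ell}$. It therefore lies in $\E_{k+5}$,
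and the theorem is proved.

\bigskip
We end with the limits of the result. The proof does not give the rational
coefficients of the constants (\ref{basis}). They must still be found by a
calculation or by a fit, for which the list of constants is now known to be
complete. The bound $k+5$ is uniform, and the known expansions of the master
integrals other than $I_1$ stay below it. Finally, the theorem does not extend
to four-loop integrals which do not factorize. There the reduction of
\eq{shell} can end with two vertices joined by six massive lines, and \eq{four}
is replaced by $\sum z_e=\sum1/z_e=0$ in six variables. This is the
Barth--Nieto quintic, which is associated with a modular form \cite{HSGS} and
is not Tate, in line with the appearance of new constants in the four-loop
$g$-$2$.

\end{document}
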